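\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\D}{\mathbb{D}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\zcl}{zcl}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\gen}{gen}
\DeclareMathOperator{\fib}{fib}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theo}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\title{Stability and instability of the higher topological complexity of real projective spaces}
\author{Claude}
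\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $2^e$ be the largest power of $2$ dividing $m+1$. For large $s$, mod~2 cohomology places $\TC_s(\RP^m)$ between $sm-2^e+1$ and $sm$. We prove that the lower bound is attained for all large $s$ if and only if $m\not\equiv15\bmod16$. For $m=2^e-1\geq15$, we show that $\TC_s(\RP^m)-(s-1)m$ is eventually a non-constant periodic function of $s$, and we express it in terms of a Thom spectrum over $\RP^m$. For example, if $s$ is large, $\TC_s(\RP^{15})$ equals $15(s-1)$ when $s\equiv1\bmod8$, and $15(s-1)+1$ otherwise. This disproves the weak form of the Farber--Oprea rationality conjecture.
\end{abstract}

\noindent{\it 2020 Mathematics Subject Classification}: 55M30, 55P42, 55S40, 57R42.

\noindent{\it Keywords and phrases}: Higher topological complexity, real projective space, Schwarz genus, TC-generating function.

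\tableofcontents

\section{Introduction and motivation}

The topological complexity of Farber~\cite{Far} counts the continuous rules needed to plan motions in a space. It is the first term of Rudyak's sequence $\TC_s$, $s\geq2$, in which a motion has to visit $s$ prescribed states~\cite{Ru}. Real projective spaces are a demanding test for these invariants: by~\cite{FTY}, $\TC_2(\RP^m)$ is the Euclidean immersion dimension of $\RP^m$ unless $m\in\{1,3,7\}$.

Cadavid-Aguilar, Gonz\'alez and Guzm\'an-S\'aenz~\cite{CGG} (see also \cite{GGL,CGGGL}) showed that the problem becomes more accessible as $s$ grows. Let $2^e$, with $e=e(m)$, be the largest power of $2$ dividing $m+1$. They proved that the mod~2 zero-divisor cup-length stabilizes, giving
\begin{equation}\label{known}
sm-2^e+1=\zcl_s(\RP^m)\leq\TC_s(\RP^m)\leq sm\qquad\mbox{for } s\geq s(m),
\end{equation}
and they estimated the threshold $s(m)$. In that range, (\ref{known}) computes $\TC_s(\RP^m)$ if $e=0$, and computes it within one unit if $e=1$. Davis~\cite{Davis} then found $\zcl_s(\RP^m)$ and $s(m)$ exactly, and obtained further lower bounds from Brown--Peterson cohomology~\cite{DavisBP}. The value $sm-1$ for $e=1$ appears in~\cite{CCGHV}. Moreover, Daundkar's extension~\cite{Dau} of a theorem of Grant~\cite{Grant} lowers the dimensional bound by the dimension of any compact Lie group acting smoothly and freely. Applied to $S^1/\{\pm1\}$ and $S^3/\{\pm1\}$, it shows that the lower bound in~(\ref{known}) is sharp for $e\leq2$.

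This paper decides what happens to that pattern for larger $e$. It survives for exactly one more step (Corollary~\ref{classification}):
\begin{equation}\label{first}
\TC_s(\RP^m)=sm-2^e+1\mbox{ for all large }s\quad\Longleftrightarrow\quad m\not\equiv15\bmod16.
\end{equation}
When equality holds, it holds from $s=s(m)$ on.

For $m\equiv15\bmod16$, one might expect the defect $\delta_s(m)=sm-\TC_s(\RP^m)$ to stabilize at some smaller value. In fact it need not stabilize. For $m=2^e-1\geq15$ and large $s$, Theorem~\ref{main} gives
\begin{equation}\label{second}
\TC_s(\RP^m)=(s-1)m+\gamma_m(s-1),
\end{equation}
where $\gamma_m$ is a periodic function, and $\gamma_m(r)=0$ precisely when $r$ copies of the tangent bundle of $\RP^m$ add up to a stably trivial bundle.

Formula~(\ref{second}) settles a general question. Farber and Oprea~\cite{FO} conjectured that, for a finite complex $X$, the series $\sum_{r\geq1}\TC_{r+1}(X)x^r$ has the form $P(x)/(1-x)^2$ for a polynomial $P$ with $P(1)=\cat(X)$. Farber, Kishimoto and Stanley~\cite{FKS} showed that the condition on $P(1)$ can fail, and proposed the rest of the statement as a weaker conjecture. That conjecture says that $\TC_s(X)$ is eventually an arithmetic progression. It fails for every $\RP^{2^e-1}$ with $e\geq4$.

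Section~\ref{prelim} translates the problem into stable homotopy theory, and Section~\ref{sharp} proves~(\ref{first}). Section~\ref{input} shows that, for $m=2^e-1$ and large $s$, the obstruction to motion planning is detected by one homology class. We deduce~(\ref{second}) in Section~\ref{ones}, and work out the case $m=15$ in Section~\ref{fifteen}.

\section{Preliminaries}\label{prelim}

From now on $m$ is odd, $N=m+1$ and $r=s-1$. Sectional categories are reduced. We regard $\TC_s(X)$ as the sectional category of the fibration that sends $r$ paths with a common initial point to that point and their $r$ end points. Homology and cohomology have mod~2 coefficients unless stated otherwise, and $H$ is the corresponding Eilenberg--Mac~Lane spectrum. The Hopf line bundle on a real projective space is denoted by $L$.

Besides~(\ref{known}), we use that $s(2^e-1)=2$~\cite{CGG,Davis}. We also use the following form of Adams' theorem, which combines $J(\RP^k)=\widetilde{KO}(\RP^k)$ with his version of Dold's theorem for maps of arbitrary non-zero degree~\cite{AdamsV,AdamsJ}.

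\begin{proposition}\label{adams}
Let $k=2^e-1$ with $e\geq3$, and put $\phi=2^{e-1}-1$. The class $L-1$ has order $2^\phi$ in $\widetilde{KO}(\RP^k)$. The Thom spectrum $(\RP^k)^{j(L-1)}$ maps to the sphere spectrum $S$ with odd degree on the bottom cell if and only if $2^\phi$ divides $j$.
\end{proposition}

Let $G=(\Z/2)^r$, with coordinate sign representations $\sigma_i$, so that $H^*(BG)=\F[h_1,\dots,h_r]$ with $h_i=w_1(\sigma_i)$. The join $J_n=G^{*(n+1)}$ is $n$-dimensional and $(n-1)$-connected, and we take it as the $n$-skeleton of $EG$. For a finite free $G$-complex $Y$, the genus $\gen(Y)$ is the least $n$ for which there is a $G$-map $Y\to J_n$. It equals the sectional category of $Y\to Y/G$~\cite{Sch}.

Consider the quotients by the diagonal actions
\[
Y_\R=(S^m)^s/\{\pm1\},\qquad Y_\C=(S^m)^s/S^1.
\]
We write their points as $[x_0,\dots,x_r]$. The group $G$ acts freely on both by changing the signs of $x_1,\dots,x_r$. The condition ``$x_i=\pm x_0$ for some $i\geq1$'' defines subcomplexes $\Delta_\R$ and $\Delta_\C$, of dimensions $rm$ and $rm-1$. Let $\widehat Y$ be the union of $Y_\R$ and the mapping cylinder of $\Delta_\R\to\Delta_\C$.

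\begin{lemma}\label{genus}
We have
\[
\gen(Y_\R)\leq\TC_s(\RP^m)\leq\max\{\gen(Y_\R),\,rm+1\},
\]
and also $\TC_s(\RP^m)\leq\max\{\gen(\widehat Y),\,rm\}$.
\end{lemma}

\begin{proof}
The first inequality comes from lifting paths to $S^m$, as in~\cite{FTY,GGL}.

Call a point \emph{good} if $x_i\neq-x_0$ for all $i\geq1$. Good points form an open set which meets every $G$-orbit and contains the complement of $\Delta$. A $G$-map $y\mapsto\sum_jt_j(y)g_j(y)$ to $J_n$ selects the point $g_j(y)^{-1}y$ in the orbit of $y$ whenever $t_j(y)>0$. Call the map good if all selected points are good. Shortest geodesics from $x_0$ to the $x_i$ turn a good map $Y_\R\to J_n$ into a motion planner with $n+1$ rules.

Let $\Delta$ be $\Delta_\R$ or $\Delta_\C$, and suppose $n>\dim\Delta$. Cover $\Delta/G$ by domains of good local sections, and refine this to a cover by $n+1$ disjoint unions of such domains. A partition of unity gives a good map $\Delta\to J_n$. By connectivity, every $G$-map $\Delta\to J_n$ is $G$-homotopic to it.

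Now take a $G$-map $Y_\R\to J_n$ with $n\geq rm+1$, or a $G$-map $\widehat Y\to J_n$ with $n\geq rm$. In either case its restriction to $\Delta_\R$ is $G$-homotopic to a good map. Extend the homotopy over $Y_\R$. The resulting map is good, since goodness imposes no condition outside $\Delta_\R$.
\end{proof}

A \emph{$G$-spectrum} will mean a spectrum with a $G$-action, in the Borel sense. Postnikov sections and connective covers are thus formed on underlying spectra. A spectrum is $j$-connective if it has no homotopy below degree $j$. A map with $j$-connective fibre induces an equivalence on $\tau_{<j}$.

Write $\D Y=F(Y_+,S)$ and $\D(Y,\Delta)=F(Y/\Delta,S)$. If $Y$ is a finite free $G$-complex, then $\D Y$ is built from finitely many free cells, so the norm map $(\D Y\wedge Z)_{hG}\to(\D Y\wedge Z)^{hG}$ is an equivalence for every $G$-spectrum $Z$. The unit therefore defines a class $1_Y\in\pi_0((\D Y)_{hG})$. The next lemma is a form of the usual stable obstruction theory for sections; compare~\cite{CJ}.

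\begin{lemma}\label{stable}
Let $n\geq2$.
\begin{enumerate}
\item[(a)] A class in $\pi_0(Z_{hG})$ lifts to $\pi_0((Z\wedge J_{n+})_{hG})$ if and only if it maps to zero in $\pi_0((\tau_{<-n}Z)_{hG})$. We then say that it has \emph{filtration at most $n$}.
\item[(b)] If $\gen(Y)\leq n$, then $1_Y$ has filtration at most $n$. The converse holds if $\dim Y\leq2n-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Filtering by cells shows that $\pi_0$ vanishes on both $(\tau_{<-n}Z\wedge J_{n+})_{hG}$ and $(\tau_{\geq-n}Z\wedge EG/J_n)_{hG}$. These two facts give the two implications in~(a).

By the norm equivalence, $1_Y$ lifts exactly when there is a $G$-map from $Y$ to the homotopy fibre of $\Omega^\infty\Sigma^\infty J_{n+}\to\Omega^\infty S$ over $1$. The natural $G$-map from $J_n$ to this fibre is $(2n-1)$-connected by Freudenthal's theorem. This proves~(b).
\end{proof}

Let $B$ be a connected finite complex with trivial action, and write $\Gamma(B;-)$ for the sections of a parametrized spectrum. Let $V=(V_1,\dots,V_r)$ be non-zero $G$-vector bundles over $B$ such that $G$ acts freely on the fibre product $Y(V)$ of their sphere bundles. The fibrewise cofibre sequences
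\begin{equation}\label{cofibre}
\Sigma^{-1}S^{V_i}\longrightarrow S(V_i)_+\longrightarrow S^0\longrightarrow S^{V_i}
\end{equation}
give, by duality, a $G$-map
\[
\D Y(V)\longrightarrow P(V):=\Gamma(B;\Sigma^rS^{-V_1-\cdots-V_r}).
\]
Let $z(V)\in\pi_0(P(V)_{hG})$ be the image of $1_{Y(V)}$. We use the name \emph{Euler map} for any map induced by a zero section $S^0\to S^W$.

\begin{lemma}\label{residue}
\begin{enumerate}
\item[(a)] If $V_i\subset V_i'$ for all $i$, and $Y(V')$ is free, then the Euler map $P(V')\to P(V)$ sends $z(V')$ to $z(V)$.
\item[(b)] The Euler map of each $V_i$ annihilates $z(V)$.
\item[(c)] If all $V_i$ have rank $N$ and $\dim B\leq m$, then $\D Y(V)\to P(V)$ is an equivalence on $\tau_{<-n}$ for $n\geq rm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are the naturality and the exactness of~(\ref{cofibre}). In~(c), the fibre over each point of $B$ is $(m-rm)$-connective, and taking sections lowers connectivity by at most $m$.
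\end{proof}

The coordinate $x_0$ maps $Y_\R$ and $Y_\C$ onto $B_\R=\RP^m$ and $B_\C=\CP^{N/2-1}$. In both cases the total space is $Y(E\sigma_1,\dots,E\sigma_r)$, where juxtaposition denotes tensor product. Over $B_\C$, the bundle $E$ is the realification of $N/2$ copies of the complex Hopf bundle. Over $B_\R$, it is the pullback $NL$. The tautological section $x_0$ splits $E$ as $\R\oplus T$, and over $B_\R$ the summand $T$ is the tangent bundle.

\section{Sharpness of the cohomological bound}\label{sharp}

\begin{theo}\label{seven}
If $m\equiv7\bmod8$, then $\TC_s(\RP^m)\leq sm-7$ for every $s\geq2$.
\end{theo}

For $s=2$ this is a classical immersion result; see~\cite{Mil}.

\begin{theo}\label{obstruction}
Suppose $e=e(m)\geq4$ and $s\geq s(m)$. If $\TC_s(\RP^m)=sm-2^e+1$, then
\[
s(m+1)\equiv2^e\bmod2^{\phi},\qquad\mbox{where }\phi=2^{e-1}-1.
\]
\end{theo}

Since $(m+1)/2^e$ is odd, this congruence confines $s$ to a single residue class modulo $2^{\phi-e}\geq8$. Together with~(\ref{known}) and the cases $e\leq2$ recalled in the introduction, the two theorems give the following statement, for $m$ of either parity.

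\begin{corollary}\label{classification}
If $m\not\equiv15\bmod16$, then $\TC_s(\RP^m)=sm-2^{e(m)}+1$ for all $s\geq s(m)$. If $m\equiv15\bmod16$, this equality fails for at least seven of any eight consecutive values of $s\geq s(m)$.
\end{corollary}

\begin{example}
Davis~\cite{Davis} gives $s(23)=3$. Hence $\TC_s(\RP^{23})=23s-7$ for all $s\geq3$.
\end{example}

\begin{proof}[Proof of Theorem~\ref{seven}]
The case of the $H$-space $\RP^7$ follows from~\cite{LS}. So let $N=8t$ with $t\geq2$, and put $B=\RP^m$, $n=sm-7$ and $Q=\tau_{\leq6}S$. Note that $n>rm$ and $sm\leq2n-1$. By Lemmas~\ref{genus}--\ref{residue}, it is enough to show that $z=z(E\sigma_1,\dots,E\sigma_r)$ has filtration at most $n$. The spectrum $P=P(E\sigma_1,\dots,E\sigma_r)$ is $(-sm)$-connective, so $P\to Q\wedge P$ is an equivalence on $\tau_{<-n}$. We may therefore smash with $Q$.

The bundle $8L$ is trivial over $\RP^7$. Since $\pi_jQ=0$ for $j\geq7$, the resulting $Q$-orientation extends over $\RP^\infty$. Pulling it back, we orient $8\sigma_i$ and $8L\sigma_i$ over $B\times BG$. Let $u_i,v_i\in Q^8(B\times BG)$ be their respective Euler classes.

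The two bundles are isomorphic over $\RP^7\times BG$, so there $u_i$ is a multiple of $v_i$ by a class of degree zero. That class extends over $B\times BG$, again because $\pi_jQ=0$ for $j\geq7$. Thus
\[
u_i=c_iv_i+\eta_i,\qquad\mbox{with $\eta_i=0$ on $\RP^7\times BG$.}
\]
Divide the homogeneous coordinates of $B$ into $t$ blocks of eight. The loci where a given block is non-zero cover $B$, and each deforms into $\RP^7$ inside $B$. Hence every product of $t$ of the classes $\eta_i$, with repetitions allowed, is zero.

For $\alpha,\beta\in\Z_{\geq0}^r$ with all $\alpha_i+\beta_i>0$, take $V_i=8\alpha_i\sigma_i\oplus8\beta_iL\sigma_i$. The orientations turn $z(V)$ into an element $z(\alpha,\beta)$ of the $Q^*(B\times BG)$-module
\[
M=\pi_*\big(F(B_+,Q)\wedge BG_+\big).
\]
Let $M_n$ be the submodule of classes that come from the skeleton $J_n/G$. We must prove that $z=z(0,(t,\dots,t))$ lies in $M_n$.

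Let $1_i$ be the $i$-th basis vector. If $\beta_i>0$, Lemma~\ref{residue}(a) gives
\[
z(\alpha,\beta)=u_i\,z(\alpha+1_i,\beta)=c_i\,z(\alpha+1_i,\beta-1_i)+\eta_i\,z(\alpha+1_i,\beta).
\]
Apply this relation repeatedly, discarding the terms with $t$ factors $\eta_i$. The process ends, and it writes $z$ as a linear combination of classes $z(\alpha,0)$ with $\sum\alpha_i\leq rt+t-1$. The free $G$-space belonging to such a class is $B\times\prod_iS^{8\alpha_i-1}$. Its genus is at most
\[
\sum_i(8\alpha_i-1)\leq rN+N-8-r=n.
\]
So each $z(\alpha,0)$ lies in $M_n$ by Lemma~\ref{stable}(b), and so does $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
Put $k=2^e-1$, $n=sm-k$ and $X=(\RP^m)^s$. Let $L_0,\dots,L_r$ be the Hopf bundles of the factors, and $\ell_i=w_1(L_i)$. By Lemma~\ref{genus}, the covering $Y_\R\to X$ is classified by a map $f\colon X\to J_n/G$. The classes $f^*h_i=\ell_0+\ell_i$ generate the ideal of zero-divisors.

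By~(\ref{known}), some product $w$ of $n$ of these classes is non-zero, while $w(\ell_0+\ell_i)=0$ for all $i$. Poincar\'e duality provides a monomial of degree $k$ in the $\ell_i$ whose product with $w$ is non-zero. Since $w\ell_i=w\ell_0$, we obtain $w\ell_0^k\neq0$.

Every class in $H^n(J_n/G)$ is a sum of classes dual to $n$-cells. So the dual class $c$ of some $n$-cell satisfies $f^*(c)\ell_0^k\neq0$. Make $f$ transverse to the centre of that cell, and let $M$ be the inverse image of the centre. Then $M$ is a closed $k$-manifold with trivial normal bundle in $X$, and $\ell_0^k[M]=1$. As $f$ is constant on $M$, all the $L_i$ restrict to the same bundle there. Since $TX\oplus\R^s\cong\bigoplus_iNL_i$, the stable normal bundle of $M$ is $-sN(L_0-1)$.

The map $M\to\RP^k$ classifying $L_0$ has non-zero mod~2 degree. The Pontryagin--Thom construction thus gives a stable map $S^k\to(\RP^k)^{-sN(L-1)}$ which is non-zero on $H_k$. Its Atiyah dual is a map
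\[
(\RP^k)^{(sN-2^e)(L-1)}\longrightarrow S
\]
of odd degree on the bottom cell. Proposition~\ref{adams} completes the proof.
\end{proof}

\section{Homotopy input}\label{input}

The first result of this section is the only place where $s$ has to be large. Its proof combines two familiar ideas: the freeness of localized polynomial algebras over finite subalgebras of the Steenrod algebra (compare~\cite{AGM,Mit}), and Adams resolutions of spectra with finitely presented cohomology (compare~\cite{MR}).

\begin{lemma}\label{hurewicz}
For each $c\geq0$ there is an integer $r_0(c)$ such that, if $r\geq r_0(c)$, then $G$ has a real representation $U$, without trivial summands, with the following property. Whenever the homotopy groups of a $G$-spectrum $Z$ lie in $c+1$ consecutive degrees, the Euler map
\[
\pi_*\big((Z\wedge S^{-U})_{hG}\big)\longrightarrow\pi_*(Z_{hG})
\]
annihilates the kernel of the mod~2 Hurewicz homomorphism.
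\end{lemma}

\begin{proof}
Let $\rho$ be the sum of the non-trivial characters of $G$. Its Euler class $\varepsilon$ is the product of the non-zero linear forms in the $h_i$. Put
\[
K=\operatorname{colim}_jH^*(BG^{-j\rho})=\F[h_1,\dots,h_r][\varepsilon^{-1}].
\]
Let $A$ be the Steenrod algebra, let $A(\ell)$ be the subalgebra generated by $\mathrm{Sq}^1,\dots,\mathrm{Sq}^{2^\ell}$, and let $I$ be the fibre of $S\to H$.

\smallskip
\emph{Step 1. If $r>\ell$, then $M=H^*(I)\otimes K$ is injective over $A(\ell)$.}
The action on $K$ is encoded by a ring map $\psi\colon K\to K\otimes A(\ell)_*$ with
\[
\psi(h_j)=h_j\otimes1+\sum_{i=1}^{\ell+1}h_j^{2^i}\otimes\xi_i,
\]
where the $\xi_i$ are Milnor's generators. The determinant of $(h_j^{2^i})_{1\leq i,j\leq\ell+1}$ is the square of a Moore determinant. It is therefore a product of non-zero linear forms, and so a unit in $K$. By Cramer's rule, the map $K\otimes K\to K\otimes A(\ell)_*$, $a\otimes b\mapsto a\psi(b)$, is onto.

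Let $\Theta$ be the top class of $A(\ell)$. Surjectivity gives a relation $\sum_ja_j\Theta(b_j)=1$. Put $q=2^{\ell+1}$. The elements $a_j^q$ and $\Theta(b_j)$ are annihilated by the augmentation ideal of $A(\ell)$. So the Cartan formula gives
\[
\Theta(g)=1\qquad\mbox{for}\qquad g=\sum_ja_j^q\,\Theta(b_j)^{q-1}b_j.
\]
Thus the unit $\F\to K$ factors through a shifted copy of $A(\ell)$. Tensoring with $M$, and using the multiplication $K\otimes M\to M$, we see that $M$ is a retract of a free $A(\ell)$-module. Free $A(\ell)$-modules are injective.

\smallskip
\emph{Step 2. Let $Z_0$ be a spectrum, with trivial action, such that $\pi_*Z_0$ is a finite $2$-group. If $r$ is large, then any map $I\to Z_0$ which is zero in cohomology becomes equivariantly null in $Z_0\wedge S^{j\rho}$ for some $j$.}
Such a spectrum is built from finitely many suspensions of $H$, say $d$ of them. Since $A$ is coherent, its cohomology is finitely presented. We can therefore choose fibre sequences $Z_{p+1}\to Z_p\to K_p$, where $K_p$ is a finite product of suspensions of $H$ and $H^*K_p\to H^*Z_p$ is onto. Each $\pi_*Z_p$ is again a finite $2$-group. The map $Z_d\to Z_0$ is null, being a composite of $d$ maps that are zero in cohomology.

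Choose $\ell$ so that $H^*Z_0,\dots,H^*Z_{d-1}$ are all induced from $A(\ell)$-modules, and take $r>\ell$. Step~1 and change of rings give $\operatorname{Ext}^{1,*}_A(H^*Z_p,M)=0$ for $p<d$.

Consider the homological functor
\[
\Phi(Z)=\operatorname{colim}_j\,[I\wedge BG^{-j\rho},Z]=\operatorname{colim}_j\,\pi_0F(I,Z\wedge S^{j\rho})^{hG}.
\]
The natural map $\Phi(Z)\to\operatorname{Hom}_A(H^*Z,M)$ is bijective for $Z=K_p$ and its suspensions. So an element of $\Phi(Z_p)$ that is zero in cohomology lifts to $\Phi(Z_{p+1})$. By the vanishing of Ext, the homomorphism $H^*Z_{p+1}\to M$ induced by the lift extends over $H^*(\Sigma^{-1}K_p)$. Subtracting the corresponding element of $\Phi(\Sigma^{-1}K_p)$, we get a lift that is again zero in cohomology. After $d$ steps, the original element has been lifted to $\Phi(Z_d)$, and hence is zero.

\smallskip
\emph{Step 3.} Put $Q=\tau_{\leq c}S$. The group $\pi_0(Q\wedge S^{\sigma_1})^{h\Z/2}$ is built from subquotients of the groups $H^p(\Z/2;\pi_p(Q\wedge S^{\sigma_1}))$ with $1\leq p\leq c+1$. It is therefore annihilated by $2^{c+1}$. Hence the Euler map $Q\to Q\wedge S^{\sigma_1}$ factors equivariantly through $Z_0=Q/2^{c+1}$.

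Apply Step~2 to $I\to S\to Z_0$, and put $U=\sigma_1\oplus j\rho$. The required size of $r$ depends only on $c$. We conclude that the Euler map $S\to Q\wedge S^U$ extends to a $G$-map $H\to Q\wedge S^U$.

For $Z$ as in the statement, Postnikov truncation gives an equivariant retraction $Q\wedge Z\to Z$. The Euler map then factors as
\[
Z\wedge S^{-U}\longrightarrow H\wedge Z\wedge S^{-U}\longrightarrow Q\wedge Z\longrightarrow Z.
\]
On homotopy orbits, the first arrow induces the Hurewicz homomorphism.
\end{proof}

\emph{For the rest of the paper, $m=2^e-1$ with $e\geq4$.} Then $w(E)=w(T)=1$ over both $B_\C$ and $B_\R$.

We use the description of twisted spectra in terms of units from~\cite{ABGHR}. Let $C=\tau_{\geq0}\D B_\C$, a connective $E_\infty$-ring. The space $BGL_1C$ is the base point component of $\operatorname{Map}(B_\C,BGL_1S)$. Thus the virtual bundle
\[
\xi=E\otimes(r-\sigma),\qquad\sigma=\sigma_1\oplus\cdots\oplus\sigma_r,
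\]
defines a pointed map $BG\to BGL_1C$. This map endows every $C$-module $Z$ with a natural $G$-action, and we call the resulting $G$-spectrum $Z^\xi$. Because $C$ is connective, Postnikov sections and connective covers of $C$-modules are $C$-modules, and they commute with $Z\mapsto Z^\xi$.

The ordinary Thom isomorphism does not apply to such Postnikov sections. The following substitute uses the fact that $E$ is highly divisible.

\begin{lemma}\label{untwist}
The composite $BG\to BGL_1C\to BGL_1(H\wedge C)$ is null. Consequently there is an $H$-linear $G$-equivalence $H\wedge Z^\xi\simeq H\wedge Z$, natural in the $C$-module $Z$, where $G$ acts trivially on the right.
\end{lemma}

\begin{proof}
Write $B=B_\C$. We have $E-N=2^{e-1}\theta$ with $\theta\in\widetilde{KO}(B)$, so
\[
\xi=N(r-\sigma)+2^{e-1}\theta\otimes(r-\sigma).
\]
The contribution of the first summand factors through the contractible space $BGL_1H$. It remains to treat the second.

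In this proof, ``algebra'' means non-unital $E_\infty$-algebra in spectra. For a connective algebra $R$ with $\pi_0R$ nilpotent, let $u(R)$ be the fibre of $gl_1(S\oplus R)\to gl_1S$. Its underlying space is $\Omega^\infty R$. Hence $u$ carries a sequence of such algebras which is a fibre sequence of spectra to a fibre sequence of spectra. Put $g(R)=[\Sigma^\infty BG,\Sigma u(R)]$.

For $0\leq j\leq e-1$, let $B_j=\CP^{2^j-1}$ and $R_j=\tau_{\geq0}F(B/B_j,S)$. Then $R_0$ is the augmentation ideal of $C$, and $R_{e-1}=0$. The $J$-homomorphism sends $\theta\otimes(r-\sigma)\in\widetilde{KO}(B\wedge BG)$ to an element of $g(R_0)$. So it suffices to prove that $2^{e-1}$ annihilates $g(H\wedge R_0)$.

The quotient $B_{j+1}/B_j$ is the Thom space of a complex bundle of rank $2^j$ over $\CP^{2^j-1}$. This bundle has a trivial complex line as a summand, so $B_{j+1}/B_j\simeq\Sigma^2X_j$ for a pointed complex $X_j$. Therefore $F(B_{j+1}/B_j,S)\simeq\Omega^2F(X_j,S)$ as algebras. Let $\Pi_j$ be the cokernel of the restriction $\pi_0R_j\to\pi_2F(X_j,S)$, and define a $2$-connective algebra by
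\[
R_j'=\fib\big(\tau_{\geq2}F(X_j,S)\longrightarrow\Sigma^2H\Pi_j\big).
\]
Here $H\Pi_j$ is the Eilenberg--Mac~Lane spectrum of $\Pi_j$. The displayed arrow is a map of algebras, because products of $2$-connective objects vanish after applying $\tau_{\leq2}$.

The algebra $\Omega^2R_j'$ consists of those components of $\tau_{\geq0}F(B_{j+1}/B_j,S)$ that are hit by $R_j$. So $R_{j+1}\to R_j\to\Omega^2R_j'$ is a fibre sequence of algebras and of spectra. Smashing with $H$, we obtain an exact sequence
\[
g(H\wedge R_{j+1})\longrightarrow g(H\wedge R_j)\longrightarrow g\big(\Omega^2(H\wedge R'_j)\big).
\]
Now $\Sigma u(\Omega^2(H\wedge R_j'))\simeq\Sigma^{-1}u(H\wedge R_j')$. The group on the right is thus $[BG,\Omega\Omega^\infty(H\wedge R_j')]$, with addition given by concatenation of loops. This is a cohomology group with coefficients in an $H$-module, so it is annihilated by $2$. There are $e-1$ such layers, and the claim follows.
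\end{proof}

For $B=B_\R$ or $B_\C$, let
\[
P_B=\Gamma(B;\Sigma^rS^{-rE}),
\]
abbreviated to $P_\R$ or $P_\C$. This $C$-module is the dual of the Thom spectrum $B^{rT}$. Its top homology group is $H_{-rm}(P_B)=\F$, generated by the Thom class $t_B$. Furthermore $P_B^\xi=P(E\sigma_1,\dots,E\sigma_r)$. We write $z_B$ for $z(E\sigma_1,\dots,E\sigma_r)$.

\begin{proposition}\label{detect}
Let $f\colon P_B\to Z$ be a map of $C$-modules. If $f^\xi$ sends $z_B$ to zero in $\pi_0(Z^\xi_{hG})$, then $f_*t_B=0$ in $H_*(Z)$. The converse holds if the homotopy groups of $Z$ lie in $m$ consecutive degrees and $r\geq r_0(m-1)$.
\end{proposition}

\begin{proof}
Let $U$ be a representation of $G$ without trivial summands, possibly zero. Split it as $\bigoplus_iU_i$, where $U_i$ collects the characters whose expression as a product of the $\sigma_j$ has $i$ as its largest index. Put $V_i=E\sigma_i\oplus U_i$.

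If $g\neq1$, and $i$ is the least index with $\sigma_i(g)=-1$, then $g$ acts on $V_i$ as $-1$. So $Y(V)$ is free. We have $P(V)=P_B^\xi\wedge S^{-U}$, and the Euler map sends $z(V)$ to $z_B$ by Lemma~\ref{residue}(a).

Lemma~\ref{untwist} gives natural $H^*(BG)$-linear isomorphisms
\[
H_*\big((Z^\xi\wedge S^{-U})_{hG}\big)\cong H_*(Z)\otimes H_*(BG^{-U}),
\]
and likewise for $P_B$. We claim that the Hurewicz image of $z(V)$ has the form $t_B\otimes y_U$.

Since $w(E)=1$, the mod~2 Euler class $f_i$ of $V_i$ is $h_i^N$ times that of $U_i$. Thus $f_i$ lies in $\F[h_1,\dots,h_i]$, and is monic in $h_i$ of degree $N+\dim U_i$. It follows that $H^*(BG)/(f_1,\dots,f_r)$ vanishes above degree $rm+\dim U$. Dually, a class in $H_j(BG^{-U})$ annihilated by every $f_i$ is zero if $j>rm$. By Lemma~\ref{residue}(b), every $f_i$ annihilates the Hurewicz image of $z(V)$. That image has total degree zero, and $H_*(P_B)$ lies in degrees at most $-rm$. The claim follows.

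The Hurewicz image of $f^\xi z(V)$ is therefore $f_*t_B\otimes y_U$. Take first $U=0$. Over a point of $B$, the class $z_B$ has as Hurewicz image the fundamental class of $(\RP^m)^r$ in $H_*(BG)$. So $y_0\neq0$, and the first assertion follows. For the converse, take the representation $U$ of Lemma~\ref{hurewicz}. If $f_*t_B=0$, that lemma shows that the Euler map annihilates $f^\xi z(V)$. In other words, $f^\xi z_B=0$.
\end{proof}

\section{Binary expansions without zeros}\label{ones}

\begin{definition}
For $m=2^e-1$, let $\gamma_m(r)$ be the least $d\geq0$ such that the Thom class in
\[
H^0\big((\RP^m)^{r(m+1)(L-1)}\big)
\]
is pulled back from a finite spectrum with no cells above dimension $d$.
\end{definition}

\begin{theo}\label{main}
Let $m=2^e-1$ with $e\geq4$, and put $p=2^{2^{e-1}-e-1}$.
\begin{enumerate}
\item[(a)] The number $\gamma_m(r)$ depends only on $r$ modulo $p$, and it is zero exactly when $p$ divides $r$.
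\item[(b)] $\TC_s(\RP^m)\geq(s-1)m+\gamma_m(s-1)$ for every $s\geq2$.
\item[(c)] Equality holds in (b) for all sufficiently large $s$.
\end{enumerate}
\end{theo}

The case $\gamma_m(r)=0$ needs separate attention, because Lemma~\ref{genus} then requires $\widehat Y$ in place of $Y_\R$. Two lemmas prepare for it. The spectrum $P_\R$ is $(-sm)$-connective, while $P_\C$ is $(1-sm)$-connective. So the restriction map $P_\C\to P_\R$ has a unique $C$-linear lift
\[
\lambda\colon P_\C\longrightarrow P':=\tau_{>-sm}P_\R.
\]

\begin{lemma}\label{relative}
Put $n=rm$. If $\lambda^\xi z_\C$ has filtration at most $n$, then so does $1_{\widehat Y}$.
\end{lemma}

\begin{proof}
Let $(B,Y,\Delta)$ denote either the real or the complex triple, and put $W=E\otimes\sigma$. The fibrewise quotient of $Y$ by $\Delta$ is the smash product of the spaces $S(E\sigma_i)/S(\sigma_i)$. By~(\ref{cofibre}), the dual of the $i$-th factor is the fibre of the Euler map $\Sigma S^{-E\sigma_i}\to\Sigma S^{-E\sigma_i+T\sigma_i}$. Thus $\D(Y,\Delta)$ is the total fibre of a cube with vertices
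\[
P_{B,J}=\Gamma\big(B;\Sigma^rS^{-W+\sum_{i\in J}T\sigma_i}\big),\qquad J\subset\{1,\dots,r\}.
\]
The contribution $\Sigma^{-|J|}P_{B,J}$ of a vertex is $(-sm+|J|(m-1))$-connective, and so $(-n)$-connective when $|J|\geq2$. Hence the natural map
\[
\D(Y,\Delta)\longrightarrow F_B:=\fib\Big(P_B^\xi\to\bigoplus_i\tau_{\leq-n}P_{B,\{i\}}\Big)
\]
is an equivalence on $\tau_{<-n}$. In the complex case the summands vanish, so $F_\C=P_\C^\xi$. The map $\widehat Y\to Y_\C$ gives a commutative diagram
\[
\begin{CD}
\D Y_\C @<<< \D(Y_\C,\Delta_\C) @>>> P_\C^\xi\\
@VVV @VVV @VVV\\
\D\widehat Y @<<< \D(Y_\R,\Delta_\R) @>>> F_\R.
\end{CD}
\]
Both left-hand arrows have cofibre $\D\Delta_\C$, which is $(1-n)$-connective. So all four horizontal arrows are equivalences on $\tau_{<-n}$. Under these equivalences $1_{Y_\C}$ corresponds to $z_\C$. It therefore suffices to factor $P_\C^\xi\to F_\R$ through $\lambda^\xi$.

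Since $T$ is oriented, there is a fibrewise equivalence $H\Z\wedge S^{T\sigma_i}\simeq H\Z\wedge S^{m\sigma_i}$ over $B_\C\times B\Z/2$. The Euler maps of $T\sigma_i$ and $m\sigma_i$ then define two classes in the twisted group $H^m(B_\C\times B\Z/2;\Z^{\sigma_i})$. This group is annihilated by $2$, so it injects into mod~2 cohomology. Both classes reduce to $h_i^m$, because $w(T)=1$. Fix a homotopy between the two Euler maps, and use its pullback over $B_\R$.

These choices identify $P_B^\xi\to\tau_{\leq-n}P_{B,\{i\}}$ with the composite
\[
P_B^\xi\longrightarrow\tau_{\leq-sm}P_B^\xi\longrightarrow(\tau_{\leq-sm}P_B^\xi)\wedge S^{m\sigma_i},
\]
compatibly with restriction from $B_\C$ to $B_\R$. We obtain compatible $G$-maps $\tau_{>-sm}P_B^\xi\to F_B$ over $P_B^\xi$. In the complex case this is the identity of $P_\C^\xi$. The compatibility square is then the required factorization.
\end{proof}

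\begin{lemma}\label{spherical}
If $rN(L-1)=0$ in $\widetilde{KO}(\RP^m)$, then $\lambda_*t_\C\in H_{-rm}(P')$ is spherical.
\end{lemma}

\begin{proof}
By Atiyah duality and the hypothesis, $\Sigma^{sm}P_\R$ is equivalent to $X=(\RP^m)^{-N(L-1)}$. Put $X'=\Sigma^{sm}P'$. There is a cofibre sequence $X'\to X\to H\Z$, whose second map is the Thom class. That map is zero on homology in positive degrees, since $w(-NL)=1$ on $\RP^m$. Thus the boundary
\[
\partial\colon H_{j+1}(H\Z)\longrightarrow H_j(X')
\]
is injective for $j\geq0$.

Call a homology class \emph{primitive} if it is annihilated by the duals of all Steenrod operations of positive degree. Suppose that $\kappa\in H_N(H\Z)$ and that $\partial\kappa$ is primitive. By injectivity, $\kappa$ is annihilated by the operations of degree strictly between $0$ and $N$. As a functional on $H^N(H\Z)=(A/A\mathrm{Sq}^1)^N$, it therefore vanishes on decomposables, and is determined by its value on $\mathrm{Sq}^N$. So the kernel of $H_m(X')\to H_m(X)$ contains at most one non-zero primitive class.

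That kernel does contain a non-zero spherical class. Indeed, let $\alpha\colon S^m\to X$ be the attaching map of the top cell of $(\RP^N)^{-N(L-1)}$, and lift it to $X'$. Its Hurewicz image is $\partial\kappa_0$, where $\kappa_0$ is the image of the top cell under the Thom class $(\RP^N)^{-N(L-1)}\to H\Z$. We have $\kappa_0\neq0$, because $w_N(-NL)\neq0$ on $\RP^N$. As spherical classes are primitive, every primitive class in the kernel is spherical.

By the hypothesis, $t_\R\in H_m(X)$ is spherical, so it lifts to a spherical class $b\in H_m(X')$. The class $\lambda_*t_\C$ also lifts $t_\R$, and it is primitive because $w(rT)=1$ on $B_\C$. Hence $\lambda_*t_\C-b$ is spherical, and so is $\lambda_*t_\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $d\geq0$ and $n=rm+d$. By duality, $\gamma_m(r)\leq d$ if and only if $t_\R$ comes from a finite $(-n)$-connective spectrum. Since $\tau_{\geq-n}P_\R$ is a filtered colimit of such spectra,
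\begin{equation}\label{gamma}
\gamma_m(r)\leq d\quad\Longleftrightarrow\quad t_\R\mbox{ maps to zero in }H_*(\tau_{<-n}P_\R).
\end{equation}
For $d=0$, the Hurewicz theorem shows that this happens exactly when $t_\R$ is spherical. By Proposition~\ref{adams}, that is equivalent to $2^\phi\mid rN$, that is, to $p\mid r$. The same proposition shows that $rN(L-1)$ depends only on $r$ modulo $p$. This proves~(a).

We have $\TC_s(\RP^m)\geq rm$ by~(\ref{known}). If $\TC_s(\RP^m)=n=rm+d$, then $z_\R$ has filtration at most $n$ by Lemmas~\ref{genus} and~\ref{stable}. Apply Proposition~\ref{detect} to $P_\R\to\tau_{<-n}P_\R$. By~(\ref{gamma}) we get $\gamma_m(r)\leq d$, which proves~(b).

For (c), assume $r\geq\max\{2,r_0(m-1)\}$, and put $n=rm+\gamma_m(r)$. Then $sm\leq2n-1$, and the homotopy groups of $\tau_{<-n}P_\R$ and $\tau_{<-n}P'$ lie in $m$ consecutive degrees.

Suppose first that $\gamma_m(r)>0$. By~(\ref{gamma}) and Proposition~\ref{detect}, $z_\R$ has filtration at most $n$. Lemmas~\ref{residue}(c) and~\ref{stable} give $\gen(Y_\R)\leq n$. Since $n\geq rm+1$, Lemma~\ref{genus} gives $\TC_s(\RP^m)\leq n$.

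Suppose now that $\gamma_m(r)=0$, so that $n=rm$. By~(a), Lemma~\ref{spherical} applies. Hence $\lambda_*t_\C$ maps to zero in $H_*(\tau_{<-n}P')$. Proposition~\ref{detect}, applied to $P_\C\to\tau_{<-n}P'$, shows that $\lambda^\xi z_\C$ has filtration at most $n$. Lemmas~\ref{relative} and~\ref{stable} give $\gen(\widehat Y)\leq n$, and Lemma~\ref{genus} gives $\TC_s(\RP^m)\leq n$.
\end{proof}

\section{Periodicity in higher TC: an example}\label{fifteen}

In the first case covered by Theorem~\ref{main}, the function $\gamma_m$ is easy to find.

\begin{theo}\label{rp15}
For all sufficiently large $s$,
\[
\TC_s(\RP^{15})=
\begin{cases}
15(s-1),&\mbox{if }s\equiv1\bmod8;\\
15(s-1)+1,&\mbox{otherwise.}
\end{cases}
\]
\end{theo}

\begin{proof}
Here $p=8$, so it only remains to show that $\gamma_{15}(r)\leq1$ for all $r$. The bundle $8L$ is trivial on $\RP^7$. Hence $8r(L-1)$ is the pullback of a stable bundle $\zeta$ on
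\[
\RP^{15}/\RP^7\simeq\Sigma X,\qquad X=\Sigma^7(\RP^7_+).
\]
The Thom spectrum of a stable bundle of rank zero on $\Sigma X$ is the cofibre of the map $\Sigma^\infty X\to S$ obtained by applying the $J$-homomorphism to its clutching function. This assignment is additive, since $X$ is a suspension. The attaching map for $2\zeta$ is therefore divisible by $2$. So the inclusion $S\to S\cup_2e^1$ extends over $(\Sigma X)^{2\zeta}$. The composite
\[
(\RP^{15})^{16r(L-1)}\longrightarrow(\Sigma X)^{2\zeta}\longrightarrow S\cup_2e^1
\]
pulls the bottom cohomology class back to the Thom class.
\end{proof}

Up to a polynomial, we thus have
\[
\sum_{r\geq1}\TC_{r+1}(\RP^{15})\,x^r=\frac{15x}{(1-x)^2}+\frac1{1-x}-\frac1{1-x^8}.
\]
Every eighth root of unity is a pole. More generally, $\gamma_m$ is periodic and non-constant by Theorem~\ref{main}(a), which gives the following.

\begin{corollary}
For every $e\geq4$, the TC-generating function of $\RP^{2^e-1}$ is rational and has a pole at a root of unity other than $1$. In particular, the weak rationality conjecture of~\cite{FKS} is false, even for closed orientable manifolds.
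\end{corollary}

\begin{remark}
The immersion dimension of $\RP^{15}$ is $22$, so $\delta_2(15)=8$. For large $s$, on the other hand, $\delta_s(15)$ oscillates between $14$ and $15$. So the monotonicity of the cohomological gaps $sm-\zcl_s(\RP^m)$, used in~\cite{CGG}, does not carry over to the defects $\delta_s(m)$.
\end{remark}

Three problems are left open. The threshold in Theorem~\ref{main}(c) comes from the coherence of the Steenrod algebra, and we have not made it explicit. For $e\geq5$, we have located the zeros of $\gamma_m$ but have not computed its other values. Finally, when $m\equiv15\bmod16$ and $m+1$ is not a power of $2$, Theorem~\ref{obstruction} improves the cohomological bound for most $s$, but does not determine $\TC_s(\RP^m)$.

\end{document}
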